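# A short proof of the Aztec castle theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lai and Musiker proved that a toric cluster variable of the $dP_3$ quiver is the weighted count of perfect matchings of an Aztec castle, provided the contour of the castle does not intersect itself. We give a short, self-contained proof. Whether a vertex belongs to a castle depends only on the number of sign changes among six affine functions. With this rule, two local moves reduce every castle to a single edge. The proof needs neither graphical condensation nor a classification of shapes.

## 1. Introduction

**Previous work.** Wieland and Ciucu [C] counted the perfect matchings of Propp's Aztec dragons, and Cottrell and Young [CY] gave another proof by domino shuffling. Zhang [Z] and Leoni, Musiker, Neel and Turner [LMNT] identified one- and two-parameter families of weighted counts with cluster variables. Lai [L] counted the unweighted matchings of two three-parameter families, using five recurrences and 81 base cases.

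The general result is Theorem 5.9 of Lai and Musiker [LM]. Their proof is an induction over 30 lattice moves. It superimposes pairs of contours case by case, follows forced edges through a series of figures, and applies four versions of Kuo condensation [K]. I know of no other proof of the full theorem. The extensions in [LM2] and [CMN] take it as input. Berggren, Borodin and George [BBG] study inverse Kasteleyn matrices and limit shapes for a related, much larger class of graphs.

**What is new.** The contribution is a simpler proof of the full weighted theorem. It has three ingredients.

1. A *sign rule* describes the vertices of every castle, including castles with sides of length zero (§3).
2. Two identities, each of the form $Z_P(y)=Z_{P'}(y')$, relate one castle to one other castle. Each rests on a table with four rows (§§4–5).
3. A descent using these identities ends at a single edge and never meets a self-intersecting contour (§7).

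The local moves have known ancestors. The first is a form of the superurban renewal of Kenyon and Pemantle [KP]. The second is the urban renewal of Kuperberg and Propp [P], used on this lattice in [CY] and [LM2]. The idea of changing the initial variables by local moves is Speyer's [S]. The winding numbers in §3 are in the spirit of the twisted polytopes of [KT].

No result of these papers is assumed. In particular, §6 reproves the parametrization and product formula for toric cluster variables, by a condensed version of the argument in [LM, §§2–3].

## 2. The theorem

Indices $s$ are read modulo 6. Rename the initial cluster variables of [LM] as
$$(y_0,\dots,y_5)=(x_4,x_2,x_5,x_3,x_1,x_6).$$
The $dP_3$ quiver then has arrows $y_s\to y_{s+1}$ and $y_s\to y_{s+2}$. A mutation is *toric* if its vertex has two incoming and two outgoing arrows. We treat the $y_s$ as positive real variables.

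**Labels.** Let $L=\{u\in\mathbb Z^3:u_0+u_1+u_2=1\}$. This is a triangular lattice containing the unit vectors $e_0,e_1,e_2$. Subscripts of $u$ and $e$ are read modulo 3.

A *label* is a pair $P=(u,k)\in L\times\mathbb Z$. The variable $y_s$ has label $P_s=(e_s,1)$ for even $s$, and $P_s=(e_s,0)$ for odd $s$. A toric mutation replaces the label $P$ by $Q+R-P$, where $Q,R$ are the labels at the tails of the two incoming arrows. These are the lattice moves of [LM], whose point $(i,j,k)$ has $u=(-i,-j,1+i+j)$.

**The graph $\mathcal T$.** Let $n_0$ be the upward unit vector, and let $n_s$ be its counterclockwise rotation by $60s$ degrees. Tile the plane by equilateral triangles of height 1 with sides perpendicular to the $n_s$.

The white vertices of $\mathcal T$ are the vertices of the triangles, called *nodes*, and their *centres*. The black vertices are the *midpoints* of their sides. Each midpoint is joined to the two nearest nodes and the two nearest centres.

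Every face is a kite with one node and one centre. It has weight $y_s$ if the direction from the node to the centre is $n_s$. An edge between kites of weights $y_s,y_t$ has weight $1/(y_sy_t)$. A triangle and its centre are *even* if its kites have weights $y_0,y_2,y_4$, and *odd* otherwise.

**Castles.** For $P=(u,k)$ put
$$a_s=\begin{cases}k-u_s,&s\text{ odd},\\ 1-k-u_s,&s\text{ even}.\end{cases}$$
Let $d_s$ be $n_s$ turned $90^\circ$ counterclockwise and scaled to the side length of a triangle. The *contour* $C$ of $P$ is the closed path that starts at a node and has successive sides $a_1d_1,\dots,a_6d_6$. Side $s$ is *positive* or *negative* according to the sign of $a_s$. We call $C$ and $P$ *simple* if $C$ does not intersect itself.

For simple $P$, take the vertices of $\mathcal T$ inside or on $C$ and delete:

- the midpoints on positive sides;
- the nodes on negative sides, endpoints included;
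- a node at which three consecutive sides of length zero sit.

The *castle* $G$ is the subgraph induced on the remaining vertices. None of its edges lies along $C$. Write $W(G)$ for the sum, over perfect matchings of $G$, of the product of the edge weights, and set
$$Z_P(y)=W(G)\prod_{\text{kites inside }C}(\text{weight of the kite}).$$

In [LM], $(a_1,\dots,a_6)$ is $(a,\dots,f)$, the graph $G$ is $\widetilde{\mathcal G}$, and $Z_P$ is $c(\widetilde{\mathcal G})$. Their core graph $\mathcal G$ omits forced edges together with the two kite factors at each. These cancel, so $c(\mathcal G)=Z_P$ as well.

For $P_s$ we have $a_s=-1$ and $a_{s\pm1}=1$, and the other sides vanish. The contour is one triangle, and the castle is the edge from its centre to the midpoint of side $s$. Hence
$$Z_{P_s}=y_s.\tag{1}$$

**The product.** Put
$$A_s=\frac{y_{s+1}y_{s+2}+y_{s-1}y_{s-2}}{y_sy_{s+3}},\qquad
D_s=\frac{\sum_{t\in\{s,s+2,s+4\}}y_{t-1}y_ty_{t+1}}{y_sy_{s+2}y_{s+4}},$$
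so that $A_{s+3}=A_s$ and $D_{s+2}=D_s$. For $P=(u,k)$, define $r=r(P)\in\mathbb Z/6$ by $r\equiv u_1+2u_2\pmod 3$ and $r\equiv k+1\pmod 2$. Set
$$z_P=y_r\,A_0^{\alpha_0}A_1^{\alpha_1}A_2^{\alpha_2}\,D_0^{\lfloor (k-1)^2/4\rfloor}D_1^{\lfloor k^2/4\rfloor},\qquad
3\alpha_t=\frac{|u|^2-1}{2}-u_t+[r\equiv t \bmod 3].\tag{2}$$
A bracket is 1 if its statement holds and 0 otherwise. This is the product in [LM, Theorem 3.1], with $(A,B,C,D,E)=(A_1,A_0,A_2,D_0,D_1)$.

**Theorem (Lai–Musiker).**

1. *After any sequence of toric mutations, the cluster variable with label $P$ is $z_P$.*
2. *For every simple label $P$, we have $Z_P=z_P$.*

Applied to the six labels of a toric cluster, this is [LM, Theorem 5.9].

## 3. The sign rule

Let $h_s$ be the affine function with gradient $-n_s$ that vanishes on side $s$, even if that side is a point. It takes integer values at nodes. Since $n_{s-1}+n_{s+1}=n_s$, the function $h_{s-1}+h_{s+1}-h_s$ is constant. Evaluating it at an end of side $s$ gives
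$$a_s=h_{s-1}+h_{s+1}-h_s.\tag{3}$$
It follows that $h_s+h_{s+3}=a_{s+1}+a_{s+2}=u_s$, that $\sum_s h_s=1$, and that
$$\text{side }s=\{h_s=0,\ h_{s-1}h_{s+1}\ge0\}.\tag{4}$$
Conversely, any six affine functions with these gradients define a closed polygon, with corners $h_s=h_{s+1}=0$ and signed side lengths (3).

We say that $a=(a_s)$ *alternates* if its entries are nonzero and alternate in sign. Equivalently, $u_0,u_1,u_2$ all lie strictly between $k$ and $1-k$.

**Lemma 1.** *A contour is simple if and only if $a$ does not alternate.*

*Proof.* An alternating contour turns by $-120^\circ$ six times, so it is not simple.

Conversely, a contour has odd length, so if it is not simple it visits some node twice, say on sides $s$ and $t$. Evaluate $h$ at this node. Each of the two arcs of indices between $s$ and $t$ carries a nonzero entry, since otherwise the two visits would be the same. The entries are integers with sum 1, so both signs occur. By (4), up to a shift of indices and an overall sign, there are two possibilities.

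- $h=(0,\alpha,0,\beta,-\gamma,\delta)$, with $\alpha,\gamma>0$ and $\beta,\delta\ge0$. Then
$$a=(\alpha+\delta,\,-\alpha,\,\alpha+\beta,\,-\beta-\gamma,\,\beta+\gamma+\delta,\,-\gamma-\delta).$$
- $h=(0,\alpha,-\beta,0,-\gamma,\delta)$, where $\alpha,\beta,\gamma,\delta\ge0$ and no two cyclically consecutive ones both vanish. Then
$$a=(\alpha+\delta,\,-\alpha-\beta,\,\alpha+\beta,\,-\beta-\gamma,\,\gamma+\delta,\,-\gamma-\delta).$$

In both cases $a$ alternates. ∎

Let $\sigma_s(w)$ be the sign of $h_s(w)$, where **zero counts as $-$ at a node and as $+$ at a midpoint**. No $h_s$ vanishes at a centre. Put
$$\nu(w)=\tfrac12\,\#\{s:\sigma_s(w)\ne\sigma_{s+1}(w)\}-1 .$$

**Lemma 2 (sign rule).** *Let $C$ be simple.*

1. *$C$ runs clockwise. Thus, next to side $s$, the interior has $h_s<0$ if the side is positive and $h_s>0$ if it is negative.*
2. *Every vertex $w$ of $\mathcal T$ satisfies $\nu(w)=[w\in G]$.*

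*Proof.* First let $w$ be any point at which no $h_s$ vanishes. For $x$ on side $s$ we have $\langle x-w,n_s\rangle=h_s(w)$, so $x-w$ makes an acute angle with $\sigma_sn_s$. The total rotation of $x-w$ along $C$ is therefore the sum of the angles from $\sigma_sn_s$ to $\sigma_{s+1}n_{s+1}$. Such an angle is $60^\circ$ if the signs agree and $-120^\circ$ if they differ. So the winding number of $C$ about $w$ is $-\nu(w)$.

The signs are not all equal, because the three integers $h_s+h_{s+3}$ have sum 1. Hence $\nu\ge0$, which proves part 1.

Our convention for zeros amounts to adding a small constant to every $h_s$, negative for a node and positive for a midpoint. The winding number calculation also applies to this slightly displaced polygon. A vertex off $C$ keeps its winding number. A node in the interior of side $s$ falls on the side $h_s<0$, and a midpoint falls on the side $h_s>0$. By part 1, this agrees with the deletion rules.

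It remains to treat a corner $w$. Evaluate $h$ at $w$, so that $\nu(w)+1$ is the number of cyclic runs of positive entries. The corner corresponds to a maximal run $h_s=\dots=h_t=0$ of at least two zeros. The nonzero sides meeting there have lengths $a_s=h_{s-1}$ and $a_t=h_{t+1}$.

- If the run has five zeros, then three zero sides sit at $w$. So $w$ is deleted, and $\nu=0$.
- If the run is shorter and $a_s,a_t>0$, then $w$ is kept. As the entries sum to 1, a negative entry separates $h_{t+1}$ from $h_{s-1}$. So $\nu=1$.
- If $a_t<0$, then $w$ is deleted. Two positive runs would force the pattern $(0,0,-,+,\le0,+)$, which makes $a$ alternate by (3). So $\nu=0$. The case $a_s<0$ is symmetric. ∎

In the next two sections we draw a second castle $G'$ on a translate $\mathcal T'$ of $\mathcal T$, with kite weights $y'$. Primed symbols refer to this castle.

## 4. The hexagon move

**Lemma 3.** *Suppose $P=(u,k)$ and $P'=(u,k+1)$ are simple. Put $y'_{s+3}=D_0y_s$ for even $s$, and $y'_{s+3}=y_s$ for odd $s$. Then $Z_P(y)=Z_{P'}(y')$.*

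*Proof.* Let $\mathcal T'$ be the translate whose nodes are the odd centres of $\mathcal T$. Its odd centres are the even centres of $\mathcal T$. Modulo 1, $h_s$ equals $(-1)^s/3$ at even centres of $\mathcal T$ and $-(-1)^s/3$ at odd ones. So by (3), the functions
$$h'_s=h_s+(-1)^s/3$$
define the contour of $P'$ on $\mathcal T'$.

An even centre of $\mathcal T$ has the same signs for $h$ and $h'$. Hence $G$ and $G'$ contain the same set $H$ of these centres. Let $V$ consist of the nodes of $G$ and the nodes of $G'$. Let $\widehat G$ be the subgraph of $\mathcal T$ induced on $H$, the midpoints adjacent to $H$, and $V$.

*Step 1: $G$ and $\widehat G$ differ only by forced edges.* They have the same nodes and even centres. By Lemma 2(1), their midpoints differ only on the odd-numbered sides: $\widehat G$ gains those on positive sides and loses those on negative sides.

Now let $w$ be an odd centre, with neighbours $m_s=w+n_s/3$ for odd $s$. Passing from $\sigma(w)$ to $\sigma'(w)$ changes $+$ to $-$ at exactly the odd $s$ with $h_s(w)=1/3$. For such an $s$, (4) says that $m_s$ lies on side $s$ exactly when $\sigma_{s-1}(w)=\sigma_{s+1}(w)$. This common sign is then the sign of $a_s$. Odd positions are not adjacent, so their effects on $\nu$ add, and the sign rule gives
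$$[w\in G']-[w\in G]=\sum_{s\text{ odd}:\ m_s\text{ on side }s}\operatorname{sgn}a_s .$$
A positive term requires $w$ to be outside $C$, and a negative term requires it to be inside. So the sum has at most one term. Thus $\widehat G$ arises from $G$ by deleting disjoint pairs $\{m_s,w\}$ along negative odd sides and adding such pairs along positive odd sides.

A deleted pair is a forced edge of $G$, because $w$ is the only neighbour of $m_s$ there. An added pair is a forced edge of $\widehat G$, because $m_s$ is the only neighbour of $w$ there. Indeed, $w$ is outside $C$, so another neighbour $m_t$ in $\widehat G$ would lie on $C$. It cannot lie on side $t$, as the sum has only one term, so it would lie on side $t+3=s\pm1$. Then $h_{t+3}(w)=-1/3$, contradicting $\sigma_{s\pm1}(w)=+$.

Put $\eta=y_1y_3y_5$. Each forced edge along side $s$ has weight $y_s/\eta$. Pairing each odd centre $w$ with the even centre $w+\frac23n_1$ shows that $C$ encloses $|H|-a_1+a_4=|H|+1-2k$ odd triangles. Therefore
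$$\begin{aligned}
Z_P(y)&=(y_0y_2y_4)^{|H|}\,\eta^{|H|+1-2k}\prod_{s\text{ odd}}(y_s/\eta)^{u_s-k}\cdot W(\widehat G)\\
&=y_1^{u_1}y_3^{u_3}y_5^{u_5}\,(y_0\cdots y_5)^{|H|}\,W(\widehat G).
\end{aligned}\tag{5}$$

*Step 2: local weights.* Around $o\in H$, write $w_s=o+\frac23n_s$ for all $s$, and now write $m_s=o+\frac13n_s$ for even $s$.

```
           w0
           |
   w1 ---- m0 ---- w5
     \     |      /
      m2 - o - m4
     /   \    /   \
   w2      w3      w4
```

Every edge of $\widehat G$ lies in exactly one such block. The edges $om_s$, $m_sw_s$ and $m_sw_{s\pm1}$ have weights
$$\frac1{y_{s-2}y_{s+2}},\qquad\frac1{y_{s-1}y_{s+1}},\qquad\frac1{y_{s\mp1}y_{s\mp2}}.$$
In a perfect matching, each block covers exactly two of its vertices $w_s$. For a pair $S$ of indices, let $\omega(S)$ be $y_0\cdots y_5$ times the total weight of the ways to cover that pair. Up to the symmetries $s\mapsto s+2$ and $s\mapsto-s$, there are four pairs.

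| $S$ | $\omega(S)$ |
|---|---|
| $\{0,1\}$ | $1$ |
| $\{0,3\}$ | $\dfrac{y_3y_4}{y_0y_1}+\dfrac{y_2y_3}{y_0y_5}$ |
| $\{2,4\}$ | $\dfrac{y_0}{y_3}$ |
| $\{5,1\}$ | $\dfrac{y_5y_0y_1}{y_2y_3y_4}+\dfrac{y_1}{y_4}+\dfrac{y_5}{y_2}=\dfrac{D_0y_0}{y_3}$ |

So (5) becomes
$$Z_P(y)=y_1^{u_1}y_3^{u_3}y_5^{u_5}\sum\ \prod_{o\in H}\omega(S_o),\tag{6}$$
where the sum runs over choices of one pair in each block such that the pairs partition $V$.

*Step 3: symmetry.* Turn the plane by $180^\circ$ and add 3 to all indices. This interchanges the roles of $h$ and $h'$, preserves $u$, and merely rotates $H$ and $V$. Hence $Z_{P'}(y')$ is also given by (6), with $\omega(S)$ replaced by $\omega(S+3)$ and each $y_s$ replaced by $y'_{s+3}$.

This substitution multiplies $y_0,y_2,y_4$ by $D_0$, and so turns $D_0$ into $1/D_0$. It fixes the first two weights in the table and exchanges the last two. The map $S\mapsto S+3$ does the same. The two sums therefore agree term by term. ∎

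## 5. The row move

Call the indices $0,3$ *horizontal* and the other four *slanted*.

**Lemma 4.** *Suppose $P=(u,k)$ and $P'=(e_1+e_2-u,\,k)$ are simple. Put $y'_s=A_0y_s$ for horizontal $s$, and $y'_s=y_{-s}$ for slanted $s$. Then $Z_P(y)=Z_{P'}(y')$.*

*Proof.* Let $\mathcal T'$ be $\mathcal T$ shifted horizontally by half a triangle side. Call this distance a *step*. By (3), the contour $C'$ of $P'$ on $\mathcal T'$ is defined by
$$h'_{s+3}=-h_s\quad(s\text{ horizontal}),\qquad h'_{s+3}=\tfrac12-h_s\quad(s\text{ slanted}).$$

*Step 1: the horizontal lines.* Call the vertices on horizontal lattice lines *terminals*. The two lattices have the same terminals, with nodes and midpoints exchanged. At a node of $\mathcal T$,
$$\sigma_s=+\iff h_s\ge1\iff h'_{s+3}<0\iff\sigma'_{s+3}=-.$$
So $\nu=\nu'$ there, and by symmetry also at the nodes of $\mathcal T'$. By the sign rule, $G$ and $G'$ have the same terminals, and hence the same horizontal edges. These edges keep their weights, since $y'_4y'_5=y_1y_2$ and $y'_1y'_2=y_4y_5$.

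*Step 2: the rows.* Slanted midpoints cut the midline of each horizontal strip into *cells*, each one step long. A cell carries one triangle of $\mathcal T$, and the same triangle upside down in $\mathcal T'$. A *row* of $C$ is a maximal run of cells inside $C$.

Each slanted side of $C'$ is a slanted side of $C$ moved one step, with the same direction of travel and the opposite sign. Positive sides move outward and negative sides move inward.

The crossings of the contour with a midline keep their order. Indeed, only crossings one step apart could swap. But both contours are simple and clockwise, so both sequences of crossings read up, down, up, down, and so on, and a swap would destroy this pattern. Thus the rows of $C'$ are those of $C$ with each end moved one step.

Pad each row with a *dummy* cell beyond each end that lies on a positive side. Then $C$ and $C'$ have the same padded rows. Each end cell is real for one contour and a dummy for the other.

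*Step 3: the states.* Consider a cell whose triangle in $\mathcal T$ has apex $v$, base midpoint $m$ and centre $c$. Its kite at $v$ has weight $y_t$, where $t\in\{0,3\}$. Name its slanted midpoints $b_\pm$ so that the edge $vb_\pm$ has weight $1/(y_ty_{t\pm1})$. The edges $cb_\pm$ and $cm$ then have weights $1/(y_ty_{t\mp2})$ and $1/(y_{t+2}y_{t-2})$. Assign these five edges to the cell. For $t=0$ the picture is as follows.

```
    in T          in T'
     m              m
     |             / \
     c           b+   b-
    / \            \ /
  b+   b-           c'
    \ /             |
     v              v
```

Every non-horizontal edge of $G$ belongs to exactly one real cell. Given a perfect matching, the *state* of a cell is the subset of $\{v,m,b_+,b_-\}$ covered by its edges. The weight of a state is the total weight of the ways to realize it, times the three kite weights of the triangle. Using $A_0(y')=1/A_0$, we list all the states.

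| state in $\mathcal T$ | weight | state in $\mathcal T'$ | weight |
|---|---|---|---|
| $m$ | $y_t$ | $m,b_+,b_-$ | $y_t/(y_{t+2}y_{t-2})$ |
| $b_\pm$ | $y_{t\pm2}$ | $b_\mp$ | $y_{t\pm1}$ |
| $v,m,b_\pm$ | $1/y_{t\pm1}$ | $v,m,b_\mp$ | $1/y_{t\pm2}$ |
| $v,b_+,b_-$ | $A_0y_{t+3}/(y_{t+1}y_{t-1})$ | $v$ | $A_0y_{t+3}$ |

A real end cell meets a negative side. The nodes on that side, including the apex of the cell, are deleted. So its state consists of its outer midpoint alone. To a dummy cell we assign weight 1 and the state consisting of its inner midpoint alone; this is the midpoint deleted from the positive side.

Now $Z_P(y)$ is the total weight of all choices of states and horizontal edges such that:

- the terminals of $G$ are covered once, and no other terminal is covered;
- each midpoint between two cells of a padded row is covered once;
- the end cells have the states just described.

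The same description holds for $Z_{P'}(y')$. The table pairs each state with the one obtained by keeping its terminals and complementing its subset of $\{b_+,b_-\}$. This preserves all three conditions, so it is a bijection between the two sets of choices.

*Step 4: the weights.* In every line of the table, the ratio of new weight to old weight is a product of two factors, one for each midpoint $b_\pm$. The factor is $y_{t\pm1}$ if the old state covers $b_\pm$, and $1/y_{t\mp2}$ if it does not. For an end cell, since dummies have weight 1, the second line shows that the ratio is the factor of the inner midpoint alone.

Consider a midpoint between two cells of a padded row. It has the same name $b_\pm$ in both. If the cell covering it has index $t$, the other has index $t+3$. Its two factors are $y_{t\pm1}$ and $1/y_{t+3\mp2}=1/y_{t\pm1}$. All factors therefore cancel, and the bijection preserves weights. ∎

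## 6. The cluster variables

Let $p_1q_1q_2$ and $p_2q_1q_2$ be adjacent triangles of $L$, and fix $k$. Write $p$ for the label $(p,k)$ and $p^\pm$ for $(p,k\pm1)$, and write $z(P)=z_P$.

**Lemma 5.** *We have $z(P_s)=y_s$, and*
$$\begin{aligned}
z(p_1^+)z(p_2)&=z(q_1^+)z(q_2)+z(q_1)z(q_2^+),&&\text{(a)}\\
z(q_2^+)z(q_1^-)&=z(p_1)z(p_2)+z(q_1)z(q_2),&&\text{(b)}\\
z(q_2)z(2q_1-q_2)&=z(q_1)^2+z(q_1^+)z(q_1^-).&&\text{(c)}
\end{aligned}$$

*Proof.* At $P_s$ all exponents in (2) vanish and $r=s$.

Write (2) as $y_rF(u)K(k)$, where $F$ collects the powers of the $A_t$. The residue of $r$ modulo 3 properly three-colours $L$. Also, $p_1+p_2=q_1+q_2$ and $|p_1|^2+|p_2|^2-|q_1|^2-|q_2|^2=2$. Comparing exponents gives
$$F(p_1)F(p_2)=A_{r(p_1)}F(q_1)F(q_2),\qquad K(k+1)K(k-1)=D_kK(k)^2.$$
Multiplying two instances of the first identity around $q_1$ gives
$$F(q_2)F(2q_1-q_2)=A_{r(q_1)+1}A_{r(q_1)-1}F(q_1)^2.$$
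Take $r=r(p_1)$ in (a) and (b), and $r=r(q_1)$ in (c). After cancelling common factors, the relations become
$$\begin{aligned}
y_ry_{r+3}A_r&=y_{r+1}y_{r+2}+y_{r-1}y_{r-2},\\
y_{r+1}y_{r-1}D_{r+1}&=y_r^2A_r+y_{r+2}y_{r-2},\\
y_{r+2}y_{r-2}A_{r+1}A_{r-1}&=y_r^2+y_{r+3}^2D_{r+1}.
\end{aligned}$$
Each follows by substituting the definitions. ∎

Let $\Gamma$ be the product of the isometry groups of $L$ and $\mathbb Z$. It preserves the system of relations (a)–(c).

**Proof of part 1 of the Theorem.** Number the quiver vertices as the variables $x_1,\dots,x_6$. Starting from the initial labelled quiver $\Sigma_1$, mutate at $1,4,3$ in turn. In the table, an arrow between sets stands for arrows between all their members, and $\Rightarrow$, $\Rrightarrow$ denote double and triple arrows.

| | labels of $1,\dots,6$ | arrows |
|---|---|---|
| $\Sigma_1$ | $p_1^+,p_1,q_2,q_2^+,q_1^+,q_1$ | $\{3,5\}\to1\to\{4,6\}\to2\to\{3,5\}$, $\ 3\to6\to4\to5\to3$ |
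| $\Sigma_2$ | $p_2,p_1,q_2,q_2^+,q_1^+,q_1$ | $\{4,6\}\to\{1,2\}\to\{3,5\}$, $\ 5\to\{3,6\}\to4$, $\ 3\Rightarrow6$ |
| $\Sigma_3$ | $p_2,p_1,q_2,q_1^-,q_1^+,q_1$ | $3\Rightarrow6\Rightarrow\{1,2\}\to\{4,5\}\to\{3,6\}$ |
| $\Sigma_4$ | $p_2,p_1,2q_1-q_2,q_1^-,q_1^+,q_1$ | $6\Rightarrow\{1,2,3\}\to\{4,5\}\Rrightarrow6$ |

The three exchange relations are (a), (b) and (c). Call labelled quivers *equivalent* if they differ by an element of $\Gamma$, a renumbering, and possibly reversal of all arrows. Under self-equivalences, the toric vertices fall into the following classes.

- $\Sigma_1$: all six vertices, by the symmetries of the prism.
- $\Sigma_2$: $\{1,2\}$ and $\{4,5\}$, by reflection in the diagonals of the rhombus $p_1q_1p_2q_2$.
- $\Sigma_3$: $\{1,2\}$, $\{4,5\}$ and $\{3\}$, by reflection in the line $q_1q_2$ and in level $k$.
- $\Sigma_4$: $\{1,2,3\}$, by rotation about $q_1$.

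Up to equivalence, the only toric mutation besides our three and their inverses is therefore at vertex 1 of $\Sigma_3$. It replaces $p_2$ by $2q_1-p_2$, and its exchange relation is an instance of (c). The reflection that fixes $q_1$ and exchanges $p_1,q_2$ carries the result to $\Sigma_3$, with all arrows reversed and vertices $2,3$ exchanged.

In each of (a)–(c), the three products have the same sum of labels, so reversing arrows does not affect the rule for labels. By induction, every toric sequence stays within these four equivalence classes, and each of its exchange relations is an instance of Lemma 5. ∎

We need one more consequence of Lemma 5. A positive solution of (a)–(c) is determined by its values at the six $P_s$: relation (a) fills in levels $0$ and $1$, and (b) then gives the other levels. For $g\in\Gamma$, the function $P\mapsto z_{gP}(y)$ is such a solution. Hence
$$z_{gP}(y)=z_P(y'),\qquad\text{where }y'_s=z_{gP_s}(y).\tag{7}$$

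## 7. The descent

**Proof of part 2 of the Theorem.** By (2), the substitution in (7) is that of Lemma 3 when $g(u,k)=(u,k-1)$. It is that of Lemma 4 when $g(u,k)=(e_1+e_2-u,k)$. In both lemmas $P=gP'$, so
$$Z_P(y)=Z_{P'}(y')\qquad\text{and}\qquad z_P(y)=z_{P'}(y').$$
Each substitution is a bijection of $\mathbb R_{>0}^6$, being an involution followed by a permutation of the variables. Thus $Z_P=z_P$ holds identically if and only if $Z_{P'}=z_{P'}$ does. Rotating by $120^\circ$, the same is true for each of the three moves
$$(u,k)\mapsto(e_{t+1}+e_{t+2}-u,\ k),\tag{8}$$
whenever both labels are simple.

Let $(u,k)$ be simple. By Lemma 1, some $u_t$ does not lie strictly between $k$ and $1-k$. This remains true as $k$ moves toward $\{0,1\}$. So the hexagon move reduces the claim to $k\in\{0,1\}$, where every label is simple.

The move (8) changes $|u|^2$ by $2u_t$. Apply it whenever some $u_t$ is negative. The process stops with all $u_t\ge0$, so $u$ is a unit vector and the label is one of the $P_s$. There $Z_{P_s}=y_s=z_{P_s}$ by (1). ∎

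Setting every $y_s=1$ shows that the castle at $(i,j,k)$ has $2^{\,i^2+ij+j^2+i+j}\,3^{\,k(k-1)/2}$ perfect matchings.
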